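\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{The Algebra of Quantum $k$-Bruhat Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\A}{\mathcal A}
\newcommand{\Aff}{\widetilde S_n}
\newcommand{\pth}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We determine all relations among the operators that encode chains in the quantum $k$-Bruhat order, which solves a problem of Colmenarejo and Mayers. The nonzero products of these operators correspond bijectively to affine permutations. As applications, we obtain a comparison criterion for the order and a closed formula, in terms of classical structure constants, for the quantum product of any Schubert class with a Grassmannian one.
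\end{abstract}

\maketitle

\section{Introduction}

The \emph{quantum $k$-Bruhat operator} $\mathbf v_{ab}$, for distinct $a,b\in\{1,\dots,n\}$, exchanges the values $a$ and $b$ in a permutation $u\in S_n$, and multiplies by a monomial in $q_1,\dots,q_{n-1}$ if $a>b$. It does so when $a$ is among the first $k$ entries of $u$ and the outcome indexes a term of the quantum Monk product $\sigma_u*\sigma_{s_k}$ \cite{FGP}. In all other cases it gives $0$. Benedetti, Bergeron, Colmenarejo, Saliola, and Sottile \cite{BBCSS} introduced these operators to prove a Murnaghan--Nakayama rule in the quantum cohomology of the flag manifold. Two products of operators are considered equal if they agree for all $u$ and all $k$.

We index the operators by arcs of the circle $\ZZ/n\ZZ$. For integers $a<b<a+n$, let $[a,b]=\mathbf v_{\bar a\bar b}$, where the bar denotes the residue in $\{1,\dots,n\}$. Thus $[a+n,b+n]=[a,b]$, and the bounds $a<b<a+n$ are implicit in every bracket. Bergeron and Sottile \cite{BS2} treated the classical operators, whose indices all lie in $\{1,\dots,n\}$. They proved that the monoid of these operators is presented by the following relations and their \emph{reversals}, obtained by reading both sides backwards:
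\begin{alignat}{2}
[a,b][c,d]&=[c,d][a,b] &\qquad&\text{for $a<b<c<d<a+n$ or $a<c<d<b$},\tag{1}\\
{}[b,d][a,b][b,c]&=[b,c][c,d][a,c] &&\text{for $a<b<c<d<a+n$},\tag{2}\\
{}[a,c][b,d]&=0 &&\text{for $a\le b<c\le d$},\tag{3}\\
{}[a,b][b,c][a,b]&=[b,c][a,b][b,c]=0 &&\text{for $a<b<c<a+n$}.\tag{4}
\end{alignat}
Colmenarejo and Mayers \cite[Problem 1.3]{CM} asked for all relations in the quantum case. They determined those of degree at most four, found two families of unbounded degree, and conjectured that nothing more is needed. We solve their problem in every degree. Write
\[
\pth{c_0,c_1,\dots,c_m}=[c_0,c_1][c_1,c_2]\cdots[c_{m-1},c_m].
\]

\begin{theorem*}
The monoid and the algebra of quantum $k$-Bruhat operators are presented by \textup{(1)--(4)} with arbitrary integer indices, the relations
\begin{alignat}{2}
\pth{a_1,a_3,a_4,\dots,a_{r+2}}&=\pth{a_1,a_2,\dots,a_r,a_{r+2}} &\qquad&\text{for $r\ge3$},\tag{5}\\
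\pth{a_1,a_3,a_4,\dots,a_r,a_{r+2}}&=0 &&\text{for $r\ge4$},\tag{6}
\end{alignat}
where $a_1<\dots<a_r<a_1+n$ and $a_{i+r}=a_i+n$, and the reversals of all of these. The nonzero elements of the monoid are in bijection with the affine symmetric group $\Aff$ and form a basis of the algebra.
\end{theorem*}

In words, the path through $a_1,\dots,a_{r+2}$ gives the same operator whether it skips $a_2$ or skips $a_{r+1}$, and it gives $0$ if it skips both. The answer therefore has the form predicted in \cite{CM}, with exactly two families beyond degree three. We also show that no instance of (5) or (6) can be dispensed with. Our contribution is completeness, and we do not claim the individual relations as new. The proof does not use the list in \cite{CM}, and we have not matched the two lists relation by relation.

The method is the one that Liu and Smith \cite{LS} used for Schur operators. One describes a word by the displacement that it causes and the inequalities that cut out its domain. Testing on an object built from these data rules out all relations other than monomial and binomial ones. One then commutes intervening letters out of the way of a known relation, and a new relation appears where this is impossible. For us the displacement is an affine permutation, and the obstruction is a path that runs all the way around the circle.

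The same inequalities give two further results. Corollary~\ref{order} extends the comparison criterion of \cite{BS1} for the $k$-Bruhat order to the quantum order. Theorem~\ref{gw} expresses $\sigma_u*\sigma_v$, for any Grassmannian permutation $v$, by a closed formula in classical structure constants. For these products, Leung and Li \cite{LL} gave a recursive reduction to the classical case, which we use, and \cite{BBCSS} gave a closed formula when $v$ has hook shape.

Section 2 collects background, and Section 3 contains the proofs.

\section{Preliminaries}

This section fixes notation for affine permutations, the operators, and quantum cohomology. Throughout, $n\ge2$ and $1\le k<n$.

\subsection{Affine permutations}

The group $\Aff$ consists of the bijections $U\colon\ZZ\to\ZZ$ with $U(c+n)=U(c)+n$ and $\sum_{c=1}^n(U(c)-c)=0$. We write $U=(U(1),\dots,U(n))$. For $a<b<a+n$, let $t_{ab}\in\Aff$ exchange $a+mn$ with $b+mn$ for all $m$ and fix the other integers.

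As is standard (see \cite{LamShim}), we identify $q^du$, where $u\in S_n$ and $d\in\ZZ^{n-1}$, with the affine permutation
\[
U(i)=u(i)+n(d_i-d_{i-1})\qquad(1\le i\le n,\ d_0=d_n=0).
\]
Every element of $\Aff$ arises exactly once. The \emph{position} of an integer $c$ in $U$ is $p(c)=u^{-1}(\bar c)$.

For $U,W\in\Aff$ and distinct $i,j\in\{1,\dots,n\}$, define the \emph{crossing number}
\[
\kappa_{ij}(U,W)=\left\lfloor\frac{W(i)-W(j)}n\right\rfloor-\left\lfloor\frac{U(i)-U(j)}n\right\rfloor .
\]
It satisfies $\kappa_{ji}=-\kappa_{ij}$ and $\kappa_{ij}(U,W)=\kappa_{ij}(U,V)+\kappa_{ij}(V,W)$.

\begin{proposition}\label{kappa}
Let $\zeta=WU^{-1}$ and $\kappa_{ij}=\kappa_{ij}(U,W)$.
\begin{enumerate}
\item[(a)] If $W(i)-U(i)\le W(j)-U(j)$, then $\kappa_{ij}\le0$.
\item[(b)] We have $\sum_{j\ne i}\kappa_{ij}=W(i)-U(i)$.
\item[(c)] Suppose that $c<c'<c+n$, and that $c,c'$ have positions $i,j$ in $U$. Then $\kappa_{ij}=\lfloor(\zeta(c)-\zeta(c'))/n\rfloor+1$. In particular, $\kappa_{ij}>0$ if and only if $\zeta(c)>\zeta(c')$.
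\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) holds because the floor function is monotone. The numbers $U(i)-U(j)$ for $1\le j\le n$ run over all residues, so $\sum_j\lfloor(U(i)-U(j))/n\rfloor=U(i)-n$. This gives (b). For (c), replace $U(i),U(j),W(i),W(j)$ by $c,c',\zeta(c),\zeta(c')$. Both floors change by the same amount, and the second becomes $-1$.
\end{proof}

\subsection{Quantum $k$-Bruhat operators}

A \emph{word} is a finite sequence of brackets. Words act on the right, so the leftmost letter acts first. This is opposite to the convention of \cite{BBCSS,CM}, which does not matter since our list of relations is closed under reversal.

Let $U=q^du$, $i=p(a)$, and $j=p(b)$. The operator $[a,b]$ kills $U$ unless $i\le k<j$ and one of the following holds (see \cite[Section 4]{CM}).
\begin{itemize}
\item We have $\bar a<\bar b$, and no $u(l)$ with $i<l<j$ lies between $\bar a$ and $\bar b$. The operator then exchanges $\bar a$ and $\bar b$.
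\item We have $\bar a>\bar b$, and every $u(l)$ with $i<l<j$ lies between $\bar b$ and $\bar a$. The operator then exchanges $\bar a$ and $\bar b$ and multiplies by $q_i\cdots q_{j-1}$.
\end{itemize}
In terms of affine permutations, the two cases become one:
\[
U\cdot_k[a,b]=\begin{cases}
t_{ab}U&\text{if $i\le k<j$ and no $c$ with $a<c<b$ has $i<p(c)<j$},\\
0&\text{otherwise.}
\end{cases}
\]
The operators commute with the $q_i$, so allowing negative exponents does not affect their relations. The \emph{quantum $k$-Bruhat order} is defined by $U\le_kW$ if $W=U\cdot_kx$ for some word $x$.

\begin{example}
Let $n=3$ and $k=1$, and place a bar after position $k$. Then
\[
1|32\xrightarrow{[1,3]}3|12\xrightarrow{[3,4]}q_1\,1|32\xrightarrow{[1,2]}q_1\,2|31=(5,0,1).
\]
On the other hand, $[1,3]$ kills $1|23$, because $2$ stands between $1$ and $3$.
\end{example}

If each of $x$ and $y$ is a word or $0$, we write $x\equiv y$ when $U\cdot_kx=U\cdot_ky$ for all $U$ and $k$. The classes form the \emph{monoid of quantum $k$-Bruhat operators}. Let $\A$ be the free associative $\CC$-algebra on the $n(n-1)$ brackets, and let $I$ be the ideal of elements that act as zero on $\CC[\Aff]$ for every $k$. The \emph{algebra of quantum $k$-Bruhat operators} is $\A/I$.

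\subsection{Quantum cohomology}\label{qh}

The material here is needed only in Section~\ref{gwsec}. The small quantum cohomology ring of the flag manifold has a $\ZZ[q]$-basis of Schubert classes $\sigma_u$ for $u\in S_n$, and
\[
\sigma_u*\sigma_v=\sum_{w,d}N_{u,v}^{w,d}\,q^d\sigma_w.
\]
The sum is over $w\in S_n$ and $d\ge0$ with $\ell(w)+2|d|=\ell(u)+\ell(v)$, where $\ell$ counts inversions and $|d|=\sum_id_i$. The coefficients are Gromov--Witten invariants, and they are symmetric in $u$ and $v$.

Let $\eps_i(u)=1$ if $u(i)>u(i+1)$ and $\eps_i(u)=0$ otherwise. Let $s_i$ be the $i$th adjacent transposition, $e_i$ the $i$th unit vector, and $\alpha_i(d)=2d_i-d_{i-1}-d_{i+1}$. We use the following published results.
\begin{enumerate}
\item[(Q1)] \cite{BS1} Suppose that $v$ has exactly one descent, at $k$. Then $N_{u,v}^{w,0}=0$ unless $u\le_kw$. When $u\le_kw$, this classical constant depends only on $v$ and $wu^{-1}$. We denote it by $c_v(wu^{-1})$.
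\item[(Q2)] \cite[Theorem 1.1]{LL} If $\eps_i(w)+\alpha_i(d)>\eps_i(u)+\eps_i(v)$ for some $i$, then $N_{u,v}^{w,d}=0$.
\item[(Q3)] \cite[Theorem 1.1]{LL} If $\eps_i(w)+\alpha_i(d)=\eps_i(u)+\eps_i(v)=2$, then
\[
N_{u,v}^{w,d}=N_{us_i,vs_i}^{w,d-e_i}=\begin{cases}
N_{u,vs_i}^{ws_i,d-e_i}&\text{if $\eps_i(w)=0$},\\[2pt]
N_{u,vs_i}^{ws_i,d}&\text{if $\eps_i(w)=1$}.
\end{cases}
\]
\end{enumerate}

\section{Results}

Let $\sim$ be the congruence on words and $0$ generated by (1)--(6) and their reversals. Our main task is to prove that $\sim$ and $\equiv$ coincide.

\subsection{Equivalence of words}

We begin by computing the action of an arbitrary word. For $g=[a,b]$, put $t_g=t_{ab}$. The \emph{product} of a word $x=g_1\cdots g_m$ is $\zeta_x=t_{g_m}\cdots t_{g_1}$, so $U\cdot_kx$ is either $\zeta_xU$ or $0$.

Write $U\sqsubseteq_kW$ if the following conditions hold:
\begin{enumerate}
\item[(i)] $W(i)\ge U(i)$ for $1\le i\le k$, and $W(j)\le U(j)$ for $k<j\le n$;
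\item[(ii)] $\kappa_{ij}(U,W)\le0$ whenever $i<j\le k$ or $k<i<j$.
\end{enumerate}
This relation is transitive because crossing numbers add.

Call $[a,b]$ a \emph{start} of $\zeta\in\Aff$ if
\begin{equation}\tag{7}
\zeta(b)\le a,\qquad \zeta(a)\ge b,\qquad \zeta(b)<\zeta(c)<\zeta(a)\ \text{ for all $a<c<b$}.
\end{equation}
We define \emph{reduced} words recursively. The empty word is reduced, and $gy$ is reduced if $y$ is reduced and $g$ is a start of $\zeta_{gy}=\zeta_yt_g$. Thus if $y$ is reduced with product $\eta$, then $[a,b]y$ is reduced exactly when
\begin{equation}\tag{8}
\eta(a)\le a,\qquad \eta(b)\ge b,\qquad \eta(a)<\eta(c)<\eta(b)\ \text{ for all $a<c<b$}.
\end{equation}

\begin{proposition}\label{action}
For every word $x$ and every $U\in\Aff$,
\[
U\cdot_kx=\begin{cases}
\zeta_xU&\text{if $x$ is reduced and $U\sqsubseteq_k\zeta_xU$},\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}
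\begin{proof}
The statement is clear for the empty word. Let $g=[a,b]$ and $U'=t_gU$, and let $W=\zeta U$ be arbitrary. By induction on the length of the word, it suffices to prove that the following are equivalent:
\begin{enumerate}
\item[(A)] $U\cdot_kg=U'$ and $U'\sqsubseteq_kW$;
\item[(B)] $g$ is a start of $\zeta$ and $U\sqsubseteq_kW$.
\end{enumerate}
Take positions in $U$, and put $i=p(a)$, $j=p(b)$, and $C=\{p(c):a<c<b\}$. By Proposition~\ref{kappa}(c), the positive crossing numbers of $(U,U')$ are
\[
\kappa_{ij}=1\qquad\text{and}\qquad\kappa_{il}=\kappa_{lj}=1\quad(l\in C).
\]
Also $W(i)-U'(i)=\zeta(a)-b$ and $W(j)-U'(j)=\zeta(b)-a$.

Assume (A). Then $i\le k<j$, and each $l\in C$ satisfies $l<i$ or $l>j$. Hence $U\sqsubseteq_kU'$, so $U\sqsubseteq_kW$. Condition (i) for $(U',W)$ gives $\zeta(a)\ge b$ and $\zeta(b)\le a$. Let $a<c<b$ and $l=p(c)$. If $l<i$, then $\kappa_{il}(U,W)=1+\kappa_{il}(U',W)\ge1$, so $\zeta(c)<\zeta(a)$. Moreover, $\zeta(c)\ge c>\zeta(b)$ by (i). If $l>j$, then likewise $\kappa_{lj}(U,W)\ge1$, so $\zeta(c)>\zeta(b)$, and $\zeta(c)\le c<\zeta(a)$. This proves (B).

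Assume (B). Since $\zeta(a)>a$ and $\zeta(b)<b$, condition (i) forces $i\le k<j$. For $l\in C$, condition (7) gives $\kappa_{il}(U,W)\ge1$ and $\kappa_{lj}(U,W)\ge1$. By (ii), the first inequality excludes $i<l\le k$, and the second excludes $k<l<j$. So $U\cdot_kg=U'$. Condition (i) for $(U',W)$ follows from (7). In passing from $(U,W)$ to $(U',W)$, the only numbers in (ii) that change are $\kappa_{li}$ for $l<i$ and $\kappa_{jl}$ for $l>j$, with $l\in C$. Each was at most $-1$ and increases by $1$. This proves (A).
\end{proof}

An integer $c$ is \emph{rising}, \emph{fixed}, or \emph{falling} for $\zeta$ according as $\zeta(c)>c$, $\zeta(c)=c$, or $\zeta(c)<c$. A start $[a,b]$ is \emph{short} if all $c$ with $a<c<b$ are fixed. Put $\|\zeta\|=\sum_{c=1}^n|\zeta(c)-c|$.

\begin{lemma}\label{short}
Let $\zeta\in\Aff$.
\begin{enumerate}
\item[(a)] If $a$ is rising and $b>a$ is falling, then $\zeta$ has a short start $[a',b']$ with $a\le a'<b'\le b$.
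\item[(b)] If $g$ is a start of $\zeta$, then $\|\zeta t_g\|<\|\zeta\|$.
\item[(c)] There is a reduced word with product $\zeta$, and any start of $\zeta$ can be taken as its first letter.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), choose a rising $a'$ and a falling $b'>a'$ in the given range with $b'-a'$ minimal. Everything between them is fixed. Since $a'+n$ is rising, $b'<a'+n$. The integer $\zeta(a')$ exceeds $a'$ and is not fixed, so $\zeta(a')\ge b'$. Similarly $\zeta(b')\le a'$, and (7) follows.

For (b), condition (7) gives $\|\zeta t_{ab}\|=\|\zeta\|-2(b-a)$. For (c), any $\zeta\ne1$ has both rising and falling integers, so by periodicity and (a) it has a start. Given any start $g$, follow it with a reduced word for $\zeta t_g$, which exists by induction.
\end{proof}

Proposition~\ref{action} and Lemma~\ref{short}(c) describe the order at once.

\begin{corollary}\label{order}
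We have $U\le_kW$ if and only if conditions \textup{(i)} and \textup{(ii)} hold.
\end{corollary}

They also decide when two words are equivalent.

\begin{corollary}\label{wordsame}
A word $x$ satisfies $x\equiv0$ if and only if it is not reduced. Two reduced words satisfy $x\equiv y$ if and only if $\zeta_x=\zeta_y$. Choosing one reduced word for each $\zeta\in\Aff$ gives a basis of $\A/I$.
\end{corollary}
\begin{proof}
We first find, for each $\zeta$, a permutation $u$ and an index $k$ with $u\sqsubseteq_k\zeta u$. If $\zeta=1$, any choice works. Otherwise let $k$ be the number of rising elements of $\{1,\dots,n\}$, so that $1\le k<n$. Let $u$ list these elements first and the others afterwards, each group in weakly increasing order of $\zeta(c)-c$. Then (i) holds by construction, and (ii) holds by Proposition~\ref{kappa}(a).

The first two assertions now follow from Proposition~\ref{action}, and they show that the chosen words $x_\zeta$ span $\A/I$. Suppose that $\sum_\zeta\gamma_\zeta x_\zeta\in I$. Apply this element to the pair $(u,k)$ constructed for a given $\zeta$. The coefficient of $\zeta u$ in the result is $\gamma_\zeta$, so $\gamma_\zeta=0$.
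\end{proof}

We will also use a symmetry. The \emph{mirror image} of a word is obtained by replacing each $[a,b]$ with $[-b,-a]$, keeping the order of the letters. This replaces the product $\zeta$ with $c\mapsto-\zeta(-c)$ and exchanges rising with falling. It preserves (7), so it preserves reducedness and $\equiv$.

It preserves $\sim$ as well. Indeed, it preserves the family (1), exchanges the two words in (4), and turns each of (2), (3), (5), and (6) into a reversed relation of the same family. For (5) and (6), this is seen by putting $a_i'=-a_{r+3-i}$.

Call two brackets \emph{separated} if they form, in some order, a pair as in (1).

\begin{lemma}\label{separated}
If $g$ and $h$ are separated, then $t_gt_h=t_ht_g$, and $g$ is a start of $\zeta$ if and only if it is a start of $\zeta t_h$.
\end{lemma}
\begin{proof}
The map $t_h$ fixes both endpoints of $g$ and permutes the integers between them.
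\end{proof}

\begin{proposition}\label{valid}
If $x\sim y$, then $x\equiv y$.
\end{proposition}
\begin{proof}
By mirror symmetry we may ignore the reversals and the second word in (4). We apply Corollary~\ref{wordsame} to each remaining relation.

Any bracket $g$ is a start of $t_g$. So by Lemma~\ref{separated}, the two sides of (1) are reduced and have the same product.

For both sides of (2), the product sends $a,b,c,d$ to $c,d,b,a$ and fixes the other residue classes. Both sides act nontrivially on $\bar a\,\bar b\,|\,\bar d\,\bar c\cdots$ with $k=2$, so both are reduced.

For both sides of (5), the product sends
\begin{equation}\tag{9}
a_1\mapsto a_{r+2},\qquad a_2\mapsto a_1,\qquad a_3\mapsto a_0,\qquad a_i\mapsto a_{i-1}\quad(4\le i\le r)
\end{equation}
and fixes the other classes. Apply either side to $\bar a_1|\,\bar a_3\,\bar a_2\,\bar a_4\cdots\bar a_r\cdots$ with $k=1$. Each letter finds its left endpoint in position $1$, and only the first $r$ positions are involved. So a letter can give $0$ only if some $a_i$ lies strictly between its endpoints. The only such letters are $[a_1,a_3]$ and $[a_r,a_{r+2}]$, and each of them exchanges the adjacent positions $1$ and $2$. Hence both sides are reduced.

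For the zero relations, let $\eta$ be the product of all letters but the first. We check that the first letter violates (8). In (3) we have $\eta=t_{bd}$. If $a=b$, then $\eta(a)>a$. If $a<b$, then $\eta(b)=d\ge c\ge\eta(c)$, because $c$ is not congruent to $b$. In the first word of (4), $\eta(a)=b>a$. In (6), $\eta(a_2)=a_0<a_1=\eta(a_1)$.
\end{proof}

\subsection{Key lemmas}

The converse rests on two lemmas. The first produces reduced words that begin with a prescribed path.

\begin{lemma}\label{path}
Let $\eta\in\Aff$.
\begin{enumerate}
\item[(a)] Let $c$ be falling. There is a largest $z<c$ with $\eta(z)\ge c$, and $z>c-n$. Let $z_1<\dots<z_s=c$ be the integers $e$ with $z<e\le c$ such that $\eta(e)<\eta(e')$ for all $e<e'\le c$. Then $\eta$ has a reduced word beginning with $\pth{z,z_1,\dots,z_s}$.
\item[(b)] Let $c$ be rising. There is a smallest $z>c$ with $\eta(z)\le c$, and $z<c+n$. Let $z_1>\dots>z_s=c$ be the integers $e$ with $c\le e<z$ such that $\eta(e)>\eta(e')$ for all $c\le e'<e$. Then $\eta$ has a reduced word beginning with $[z_1,z][z_2,z_1]\cdots[z_s,z_{s-1}]$.
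\end{enumerate}
\end{lemma}
\begin{proof}
Part (b) is the mirror image of (a), so we prove (a). The images of $c-n+1,\dots,c$ are distinct and have the same sum as these integers. Hence one of the images is at least $c$, and it is not $\eta(c)$. So $z$ exists and $z>c-n$.

The $c-z$ values $\eta(z+1),\dots,\eta(c)$ are distinct and less than $c$. The smallest of them is $\eta(z_1)$, which is therefore at most $z$. Since $\eta(z)\ge c\ge z_1$, the bracket $[z,z_1]$ is a start of $\eta$.

If $s=1$, we are done by Lemma~\ref{short}(c). Otherwise put $\eta'=\eta t_{zz_1}$. Then $\eta'(z_1)=\eta(z)\ge c$, and $\eta'$ agrees with $\eta$ on $z_1+1,\dots,c$ because $c<z+n$. By induction on $s$, it has a reduced word beginning with $\pth{z_1,\dots,z_s}$.
\end{proof}

The second lemma is where relation (5) enters.

\begin{lemma}\label{exchange}
Let $[a,b]$ and $[a,c]$ be starts of $\zeta$, where $c<b$ and $[a,c]$ is short. Then some reduced word for $\zeta$ beginning with $[a,b]$ can be transformed by \textup{(1)}, \textup{(2)}, and \textup{(5)} into one beginning with $[a,c]$.
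\end{lemma}
\begin{proof}
Put $\eta=\zeta t_{ab}$. By (7) for the two starts,
\[
\eta(a)<\eta(c)\le a,\qquad \eta(e)=e\ \text{ for $a<e<c$},\qquad \eta(e)<\eta(b)\ \text{ for $a\le e<b$}.
\]
Apply Lemma~\ref{path}(a) to $\eta$ and $c$. The first two properties show that $z<a$ and that the last two of the $z_i$ are $a$ and $c$.

We claim that $z\ge b-n$. Otherwise $c<z+n<b$, and the third property gives $\eta(b-n)>\eta(z)\ge c$. Since $z<b-n<c$, this contradicts the choice of $z$.

Consequently $\zeta$ has a reduced word beginning with
\[
[a,b]\,\pth{z,\dots,z'}\,[z',a][a,c],\qquad b-n\le z\le z'<a,
\]
where the middle path is empty if $z'=z$.

If $z>b-n$, then every letter of the middle path is separated from both $[a,b]$ and $[a,c]$. Therefore
\begin{alignat*}{2}
[a,b]\,\pth{z,\dots,z'}\,[z',a][a,c]
&\sim\pth{z,\dots,z'}\,[a,b][z',a][a,c]&\qquad&(1)\\
&\sim\pth{z,\dots,z'}\,[a,c][c,b][z',c]&&(2)\\
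&\sim[a,c]\,\pth{z,\dots,z'}\,[c,b][z',c]&&(1).
\end{alignat*}
If $z=b-n$, then this initial segment is $\pth{a,b,\dots,z'+n,a+n,c+n}$. It is the left side of (5) for $(a_1,\dots,a_r)=(a,c,b,\dots,z'+n)$, and the right side begins with $[a,c]$. In both cases the new word is a reduced word for $\zeta$, by Proposition~\ref{valid} and Corollary~\ref{wordsame}.
\end{proof}

\subsection{Main result}

We treat reduced words first and then the words that vanish.

\begin{theorem}\label{nonzero}
Any two reduced words with the same product are connected by relations \textup{(1)}, \textup{(2)}, \textup{(5)}, and their reversals. In particular, they have the same length.
\end{theorem}
\begin{proof}
We induct on $\|\zeta\|$, where $\zeta$ is the product. The identity has no start, so its only reduced word is empty. Let $\zeta\ne1$. By induction and Lemma~\ref{short}(b), all reduced words for $\zeta$ with a given first letter are connected. Call two starts \emph{linked} if the words beginning with one are connected to those beginning with the other. This is an equivalence relation, and we must show that it has one class.

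Separated starts $g$ and $h$ are linked. Indeed, Lemmas~\ref{separated} and~\ref{short}(c) give a reduced word beginning with $gh$, and (1) applies to it. Two distinct short starts are separated, because their left endpoints are rising, their right endpoints are falling, and their interiors are fixed. So it suffices to link each start $[a,b]$ that is not short to a short one.

Let $c$ and $c'$ be the first and last integers strictly between $a$ and $b$ that are not fixed. If $c$ is falling, then $[a,c]$ is a short start by Lemma~\ref{short}(a), and Lemma~\ref{exchange} links it to $[a,b]$. If $c'$ is rising, we use the mirror image of this argument. In the remaining case $c$ is rising and $c'$ is falling. Lemma~\ref{short}(a) then gives a short start $[a',b']$ with $a<a'<b'<b$, which is separated from $[a,b]$.
\end{proof}

\begin{theorem}\label{zero}
If $x$ is not reduced, then $x\sim0$.
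\end{theorem}
\begin{proof}
Write $x=gy$ with $g=[a,b]$. We induct first on the length of $x$ and then on $b-a$. We may assume that $y$ is reduced, so its product $\eta$ violates (8). By Theorem~\ref{nonzero}, we may replace $y$ by any reduced word for $\eta$.

Let $h$ be a start of $\eta$, and take $y=hy'$. If $h$ is separated from $g$, then $x\sim hgy'$. By Lemma~\ref{separated}, $g$ is not a start of $\zeta_{gy'}=\zeta_xt_h$, so $gy'\sim0$ by induction. If $h$ is not separated from $g$ but the two arcs overlap in a segment of positive length, then $gh\sim0$ by (3) or its reversal.

Any other bracket lies in the arc from $b$ to $a+n$ and shares an endpoint with that arc. We may therefore assume:
\begin{equation}\tag{10}
\text{every start of $\eta$ is $[b,d]$ with $d\le a+n$, or $[d,a]$ with $d\ge b-n$.}
\end{equation}
In particular, no start $[a',b']$ has $a\le a'<b'\le b$. By Lemma~\ref{short}(a),
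\begin{equation}\tag{11}
\text{among $a,a+1,\dots,b$, no rising integer of $\eta$ precedes a falling one.}
\end{equation}

\emph{Case 1: $a$ is rising or $b$ is falling.} By mirror symmetry, assume that $a$ is rising. The right endpoint of a start is falling, so by (10) every start is $[b,d]$ with $d<a+n$. Let $c$ be the largest rising integer with $a\le c<b$. By (11), the integers strictly between $c$ and $b$ are fixed. Hence $\eta(c)\ge b$.

Apply Lemma~\ref{path}(b) to $c$. Since $[z_1,z]$ is a start and $c\le z_1<c+n$, we have $z_1=b$ and $z<a+n$. Since $\eta(c)\ge b$, no integer strictly between $c$ and $b$ is among the $z_i$. Thus $z_2=c$, and we may assume that $x$ begins with $[a,b][b,z][c,b]$.

If $c=a$, then $x\sim0$ by (4). If $c>a$, the reversal of (2) gives
\[
[a,b][b,z][c,b]\sim[c,b][a,c][c,z].
\]
The resulting word has the same length as $x$, and it is not reduced by Proposition~\ref{valid} and Corollary~\ref{wordsame}. Since $b-c<b-a$, induction gives $x\sim0$.

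\emph{Case 2: $\eta(a)\le a$ and $\eta(b)\ge b$.} Now the last condition in (8) fails. By mirror symmetry, assume that $\eta(e)<\eta(a)$ for some $e$ with $a<e<b$. Choose $c$ with $a\le c<b$ so that $\eta(c)$ is minimal. Then $c>a$, and $c$ is falling.

Apply Lemma~\ref{path}(a) to $c$. By (11), none of $a,\dots,c-1$ is rising, so $z<a$. By the choice of $c$, none of them is among the $z_i$. As $c-n<z_1\le c$, it follows that $z_1$ is not congruent to $a$. So the start $[z,z_1]$ is of the first kind in (10). Because $c-n<z<c$, this means that $z=b-n$ and $z_1<a$. In particular, $s\ge2$.

We may therefore assume that $x$ begins with
\[
\pth{a,b,z_1+n,\dots,z_{s-1}+n,c+n},\qquad z_{s-1}<a.
\]
This is the word in (6) for $(a_1,\dots,a_r)=(a,c,b,z_1+n,\dots,z_{s-1}+n)$. Hence $x\sim0$.
\end{proof}

Together with Corollary~\ref{wordsame}, the next statement is the theorem of the introduction.

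\begin{corollary}
Relations \textup{(1)--(6)} and their reversals present both the monoid of quantum $k$-Bruhat operators, as a monoid with zero, and the algebra $\A/I$.
\end{corollary}
\begin{proof}
By Corollary~\ref{wordsame}, Proposition~\ref{valid}, and Theorems~\ref{nonzero} and~\ref{zero}, the congruences $\sim$ and $\equiv$ are equal. Let $J\subseteq I$ be the ideal generated by the relations. Then $\A/J$ is spanned by one reduced word for each $\zeta\in\Aff$. These words are linearly independent in $\A/I$, so $J=I$.
\end{proof}

\begin{example}
Let $n=4$ and $x=[1,3]y$, where $y=\pth{3,4,5,6,7,9}$. The word $y$ is reduced, with product $\eta=(0,-1,9,2)$. Since $\eta(2)<\eta(1)$, the word $x$ is not reduced. The only start of $\eta$ is $[3,4]$, and we are in Case 2 with $c=2$. Lemma~\ref{path}(a) says that $y$ can be rewritten to begin with $\pth{-1,0,2}=\pth{3,4,6}$. Indeed,
\begin{alignat*}{2}
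x=\pth{1,3,4}\pth{4,5,6,7,9}&\sim\pth{1,3,4}\pth{4,6,7,8,9}&\qquad&(5)\\
&=\pth{1,3,4,6}\pth{6,7,8,9}\sim0&&(6).
\end{alignat*}
\end{example}

The two long families cannot be traded for other relations.

\begin{proposition}
Every presentation of the monoid on the generators $[a,b]$ contains each instance of \textup{(5)}, and it has each word in \textup{(6)} as a side of some relation. The same holds for the reversals. In particular, for $n\ge3$, relations of degree $n$ are necessary.
\end{proposition}
\begin{proof}
Consider a nonempty path $\pth{c_0,\dots,c_m}$ with $c_m\le c_0+n$, and let $\eta$ be its product. Only the classes of the $c_j$ are moved, and only the class of $c_0$ is rising. If $j\ge2$ and $c_j<c_0+n$, then $\eta(c_j)=c_{j-1}>c_0$. So $[c_0,c_1]$ is the only start of $\eta$. By induction on $m$, the path is the unique reduced word for $\eta$.

Every nonempty proper factor of a word in (5) or (6) is such a path, so it is equivalent only to itself. A nontrivial relation that applies to a word in (5) or (6) must therefore have the whole word as a side. This proves the claim about (6).

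By (9), the common product in (5) has only the starts $[a_1,a_2]$ and $[a_1,a_3]$. So the two sides of (5) are its only reduced words, and the relation must be (5) itself. Mirror symmetry handles the reversals. Finally, (5) has degree $r$, and we may take $r=n$.
\end{proof}

\subsection{Gromov--Witten invariants}\label{gwsec}

We close with the application to Schubert calculus. Call a pair $(U,W)$ \emph{$k$-simple} if $U\le_kW$ and $|\kappa_{ij}(U,W)|\le1$ for all $i\ne j$. By Corollary~\ref{order} and Proposition~\ref{kappa}(a), this means that (i) holds and
\begin{equation}\tag{12}
\kappa_{ij}\in\{0,1\}\ \text{ for $i\le k<j$},\qquad \kappa_{ij}\in\{-1,0\}\ \text{ for $i<j\le k$ or $k<i<j$}.
\end{equation}
The induction below is the reduction of Leung and Li \cite{LL}, also used in \cite{BBCSS}. What we add is that $k$-simplicity is invariant under this reduction and determines its outcome.

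\begin{theorem}\label{gw}
Let $v\in S_n$ have exactly one descent, at $k$. For every $u\in S_n$,
\[
\sigma_u*\sigma_v=\sum c_v(wu^{-1})\,q^d\sigma_w,
\]
summed over all $w$ and $d\ge0$ such that $(u,q^dw)$ is $k$-simple and $\ell(w)+2|d|=\ell(u)+\ell(v)$. For each such term there is $u'\in S_n$ with $u'\le_kwu^{-1}u'$, so $c_v(wu^{-1})$ is defined.
\end{theorem}
\begin{proof}
Let $u,w,d$ satisfy the degree condition. We compute $N_{u,v}^{w,d}$ by induction on $|d|$. For $d=0$, all crossing numbers lie in $\{-1,0,1\}$, and the claim is (Q1).

Let $d\ne0$. The first and the last index at which $d$ attains its maximum both satisfy $\alpha_i(d)\ge1$. If they coincide, then $\alpha_i(d)\ge2$. Since $\eps_i(v)=1$ only for $i=k$, we can choose $i$ such that
\[
d_i>0\qquad\text{and}\qquad\alpha_i(d)\ge1+\eps,\qquad\text{where $\eps=\eps_i(v)$}.
\]
Put $W=q^dw$ and $\kappa=\kappa(u,W)$. From the definitions,
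\[
\kappa_{i,i+1}=\eps_i(w)+\alpha_i(d)-\eps_i(u)\ge\eps.
\]
If this inequality is strict, then $N_{u,v}^{w,d}=0$ by (Q2), and (12) fails, as required.

Otherwise $\alpha_i(d)=1+\eps$, $\eps_i(u)=1$, and $\eps_i(w)=0$. We then have
\[
N_{u,v}^{w,d}=N_{us_i,v}^{ws_i,d-e_i}.
\]
For $\eps=1$, this is (Q3) with $u$ and $v$ exchanged. For $\eps=0$, both sides equal $N_{u,vs_i}^{ws_i,d}$ by (Q3). The new data satisfy the degree condition and have the same quotient $wu^{-1}$. It remains to show that $(u,W)$ is $k$-simple if and only if $(us_i,W')$ is, where $W'=q^{d-e_i}ws_i$. Note that $W'$ agrees with $W$ except for
\[
W'(i)=W(i+1)+\eps n,\qquad W'(i+1)=W(i)-\eps n.
\]

If $i\ne k$, then $\eps=0$, and we have simply exchanged two adjacent positions on the same side of the bar. Their crossing number is $0$, so (i) and (12) are unaffected.

If $i=k$, then $\eps=1$. The new crossing numbers satisfy $\kappa'_{k,k+1}=\kappa_{k,k+1}=1$ and
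\[
\kappa'_{k,l}=\kappa_{k+1,l}+1,\qquad\kappa'_{k+1,l}=\kappa_{k,l}-1\qquad(l\ne k,k+1),
\]
and those not involving $k$ or $k+1$ are unchanged. For each such $l$, condition (12) asks that $\kappa_{k,l}\in\{0,1\}$ and $\kappa_{k+1,l}\in\{-1,0\}$. So it holds for $\kappa$ if and only if it holds for $\kappa'$. Condition (i) is unchanged away from positions $k$ and $k+1$. At these two positions it follows from (12) by Proposition~\ref{kappa}(b).
\end{proof}

\begin{example}
Let $n=3$, $k=1$, and $u=v=312$. Two steps above $u$ lie
\[
q_1\,231=(5,0,1)\qquad\text{and}\qquad q_1\,312=(6,-2,2).
\]
For the first, $(\kappa_{12},\kappa_{13},\kappa_{23})=(1,1,0)$ and $wu^{-1}=312=v$, so the coefficient is $c_v(v)=1$. For the second, $\kappa_{12}=2$, so the pair is not $1$-simple. Hence $\sigma_{312}*\sigma_{312}=q_1\sigma_{231}$.
\end{example}

\section{Acknowledgments}
The question answered here is due to Colmenarejo and Mayers, and the plan of the proof is due to Liu and Smith. Conditions (i) and (ii) are a periodic form of the inequalities of Bergeron and Sottile. The cyclic symmetry behind the arc notation goes back to Postnikov \cite{Post} and was applied to these operators in \cite{BBCSS}.

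\begin{thebibliography}{9}

\bibitem{BBCSS} C. Benedetti, N. Bergeron, L. Colmenarejo, F. Saliola, and F. Sottile, \emph{A quantum Murnaghan--Nakayama rule for the flag manifold}, Algebr. Comb. \textbf{8} (2025).

\bibitem{BS1} N. Bergeron and F. Sottile, \emph{Schubert polynomials, the Bruhat order, and the geometry of flag manifolds}, Duke Math. J. \textbf{95} (1998), 373--423.

\bibitem{BS2} N. Bergeron and F. Sottile, \emph{A monoid for the Grassmannian Bruhat order}, European J. Combin. \textbf{20} (1999), 197--211.

\bibitem{CM} L. Colmenarejo and N. Mayers, \emph{The quantum $k$-Bruhat order}, arXiv:2601.03437 (2026).

\bibitem{FGP} S. Fomin, S. Gelfand, and A. Postnikov, \emph{Quantum Schubert polynomials}, J. Amer. Math. Soc. \textbf{10} (1997), 565--596.

\bibitem{LamShim} T. Lam and M. Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. \textbf{204} (2010), 49--90.

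\bibitem{LL} N. C. Leung and C. Li, \emph{Classical aspects of quantum cohomology of generalized flag varieties}, Int. Math. Res. Not. IMRN (2012), no. 16, 3706--3722.

\bibitem{LS} R. I. Liu and C. Smith, \emph{The algebra of Schur operators}, European J. Combin. \textbf{87} (2020), 103130.

\bibitem{Post} A. Postnikov, \emph{Symmetries of Gromov--Witten invariants}, Contemp. Math. \textbf{276} (2001), 251--258.

\end{thebibliography}

\end{document}
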